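\documentclass[fleqn]{article}
\usepackage{amsthm,amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PB}{\mathcal{P}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\SL}{\mathrm{SL}}
\renewcommand{\epsilon}{\varepsilon}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Li}{Li}

\title{The 2-adic volume of two-bridge knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
A conjecture of Leopoldt type predicts that every hyperbolic 3-manifold of finite volume has a non-zero $\ell$-adic volume for every prime $\ell$. We prove this at $\ell=2$ for almost all two-bridge knots, including all hyperbolic ones of prime determinant, and for infinitely many of their cyclic branched covers. This follows from a closed formula for the volume modulo 8, which we obtain by joining the holonomy to a dihedral representation inside a 2-adic disc.
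\end{abstract}

\section{Introduction}

Let $Y$ be an oriented hyperbolic 3-manifold of finite volume. Its Bloch invariant is a combination $\beta(Y)=\sum n_j[z_j]$ of algebraic cross-ratios, which the Bloch--Wigner function maps to the volume of $Y$, see \cite{NY}. Given a prime $\ell$ and an embedding $\iota:\overline{\Q}\to\C_\ell$, one can apply Coleman's dilogarithm $D$ instead. The numbers
$$\Vol_\iota(Y)=\sum n_jD(\iota z_j)\in\C_\ell$$
are the $\ell$-adic volumes of $Y$. It is an open problem to show that, for each $\ell$, one of them is non-zero. As $\beta(Y)$ has infinite order, this would follow from the injectivity of the $\ell$-adic regulator on $K_3$ of number fields, a conjectural analogue of Leopoldt's conjecture, see \cite{Schneider,BdJ,Calegari}.

We study this problem for $\ell=2$ and the two-bridge knots $K(p,q)$, where $p,q$ are odd, coprime and $1<q<p$. Up to mirror image, these are all the hyperbolic two-bridge knots. The holonomy maps the two standard meridians to
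$$\begin{pmatrix}1&1\\0&1\end{pmatrix}\quad\textrm{and}\quad\begin{pmatrix}1&0\\y&1\end{pmatrix}$$
for some algebraic integer $y$. Let $W\subset\C_2$ be the ring of integers of the completed maximal unramified extension of $\Q_2$. By Riley's work \cite{Riley72}, recalled in Section \ref{disc}, the number $\iota(y)$ lies in $W$ and satisfies
$$\iota(y)\equiv\zeta+\zeta^{-1}\mod 2$$
for a $p$-th root of unity $\zeta\ne1$, unique up to inversion.

\begin{theorem}\label{principal}
Let $\iota$ and $\zeta$ be as above and let $\eta$ be the $p$-th root of unity such that $\eta^q=\zeta$. Then $\Vol_\iota(S^3\setminus K(p,q))$ belongs to $W$ and
$$\Vol_\iota(S^3\setminus K(p,q))\equiv\frac{4}{\zeta+\zeta^{-1}}+\frac{4}{\eta+\eta^{-1}}\mod 8.$$
In particular, it is non-zero if $\zeta^{q-1}\ne1$ and $\zeta^{q+1}\ne1$.
\end{theorem}

\begin{corollary}\label{nonnul}
Set $d=\gcd(p,q^2-1)$.
\begin{enumerate}
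\item If $d=1$, for instance if $p$ is prime, then all 2-adic volumes of $K(p,q)$ are non-zero.
\item For any $B$, all but finitely many knots $K(p,q)$ with $d\le B$ have a non-zero 2-adic volume. Among all pairs $(p,q)$ with $p\le N$, the proportion for which $K(p,q)$ has a non-zero 2-adic volume tends to $1$ as $N\to\infty$.
\item For any fixed $\iota$, the 2-adic volumes of two-bridge knots span an infinite-dimensional vector space over $\Q_2$.
\end{enumerate}
\end{corollary}

The same computation applies to some closed manifolds. Recall that the $N$-fold cyclic cover of $S^3$ branched along a hyperbolic knot is hyperbolic for $N\ge4$, see \cite{BP}.

\begin{theorem}\label{ramifie}
Suppose that $\gcd(p,q^2-1)=1$ and $n\ge2$. Then all 2-adic volumes of the $2^n$-fold cyclic cover of $S^3$ branched along $K(p,q)$ are non-zero.
\end{theorem}

These results do not solve the general problem. They say nothing about odd primes, and they leave open a set of two-bridge knots of density zero, which we discuss in Section \ref{reste}.

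Here is an outline of the proof. The eigenvalue $m$ of a meridian equals $1$ for a parabolic representation and $\sqrt{-1}$ for a binary dihedral one. These two values are 2-adically close, so each parabolic representation lies in an analytic disc of representations which contains a dihedral one. The volume vanishes at the dihedral point. Its variation is governed by the slope $\sigma=d\log l/d\log m^2$, where $l$ is the eigenvalue of a longitude. In Sections \ref{famille} to \ref{serie} we turn this into a series for the volume, whose dominant term involves the third derivative of $l$ at the dihedral point. In Section \ref{pente} we show that, because $l$ is a power series with integral coefficients, this term is determined modulo 2 by the first derivative, which is easy to compute.

We now turn to earlier work. The injectivity of the regulator is the hypothesis in Liu's approach to the profinite invariance of the volume \cite{Liu}. The $\ell$-adic dilogarithm of the Bloch invariants of small knots appears in \cite{GSWZ}, and \cite{FC} gives a criterion for the knot $5_2$ which can be tested prime by prime. We know of no earlier non-vanishing result for a family of knots of unbounded volume. Computing a secondary invariant by deforming to a finite representation is classical over $\C$: see \cite{KK} and, for two-bridge knots, \cite{HLM}. The first derivative of $l$ turns out to be the Fourier transform of the dihedral linking numbers computed by Burde \cite{Burde}. Our use of integrality is in the spirit of the Dieudonn\'e--Dwork lemma.

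\section{The Bloch invariant in families}\label{famille}

Let $X$ be the exterior of $K(p,q)$ and set $\epsilon_j=(-1)^{\lfloor jq/p\rfloor}$, so that $\epsilon_{p-j}=\epsilon_j$ for $0<j<p$. We have
$$G=\pi_1(X)=\langle u,v\,|\,wu=vw\rangle,\qquad w=u^{\epsilon_1}v^{\epsilon_2}\cdots u^{\epsilon_{p-2}}v^{\epsilon_{p-1}}.$$
If $w^*$ is the word $w$ read backwards, then $u$ and $\lambda=w^*w$ form a basis of a peripheral subgroup $P$, see \cite{BZH} and \cite[Section 2]{Marche}.

We need the Bloch invariant of representations over a ring of power series. We follow its description by a chain map, which requires no ideal triangulation, as in \cite{NY} and \cite[Section 4]{Marche}.

Let $A$ be a local ring with infinite residue field. Two vectors of $A^2$ are \emph{transverse} if their determinant is a unit. Let $\tilde C_n(A)$ be the free abelian group on $(n+1)$-tuples of pairwise transverse unimodular vectors, and let $C_n(A)$ be its analogue for the lines they span. With the simplicial differential, both complexes are resolutions of $\Z$, because any cycle can be coned from a vector transverse to all its entries. The pre-Bloch group $\PB(A)$ is the cokernel of $C_4(A)\to C_3(A)$ on the $\mathrm{PGL}_2(A)$-coinvariants. It is generated by cross-ratios $[z]$ such that $z$ and $1-z$ are units.

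Let $\rho:G\to\SL_2(A)$ be upper triangular on $P$, so that $P$ fixes the line $\infty$ spanned by $e=(1,0)$. Choose a cell structure on $X$ and an equivariant, augmentation preserving chain map
$$\varphi:C_*(\tilde X)\to C_*(A)$$
subject to the following rule. On the component of $\partial\tilde X$ stabilized by $gPg^{-1}$, it maps the vertices to $\rho(g)\infty$ and the other cells to $0$. Since $C_*(A)$ is a resolution, such a map exists and is unique up to a homotopy vanishing on the boundary. Hence the element
$$\beta(\rho)=\varphi([X,\partial X])\in\PB(A)$$
is independent of the choices and is natural under ring homomorphisms. For the holonomy, it is the Bloch invariant of $S^3\setminus K(p,q)$ modulo torsion. The Bloch invariant of a closed manifold is obtained in the same way, with no boundary condition.

\begin{lemma}\label{torsion}
\begin{enumerate}
\item If $\rho$ has finite image, then $\beta(\rho)$ is torsion.
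\item Let $Y$ be the $N$-fold cyclic branched cover. If $\rho(u)^N=\pm1$ and $\rho$ induces the holonomy of $Y$, then $\beta(Y)=N\beta(\rho)$ modulo torsion.
\end{enumerate}
\end{lemma}
\begin{proof}
In the first case, $\varphi$ descends to the finite cover $\tilde X/\ker\rho$. It maps the fundamental chain of this cover to a cycle of $C_3(A)$, hence to a boundary. This cycle represents $|\rho(G)|\,\beta(\rho)$.

In the second case, $\varphi$ descends to the preimage of $X$ in $\tilde Y$. We extend it to the lifts of the solid torus by the rule used on the boundary. The resulting chain map computes $\beta(Y)$ and sends $[Y]$ to $N\beta(\rho)$.
\end{proof}

Define $\delta:\PB(A)\to\Lambda^2(A^\times\otimes\Q)$ by $\delta[z]=z\wedge(1-z)$. The next formula goes back to Neumann and Zagier \cite{NZ}. We include a proof because the power of 2 matters here.

\begin{lemma}\label{delta}
If $\rho(u)e=me$ and $\rho(\lambda)e=le$, then $\delta\beta(\rho)=\pm2\,l\wedge m$. The sign depends only on the orientation.
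\end{lemma}
\begin{proof}
We write $A^\times\otimes\Q$ additively and denote by $\langle a,b\rangle$ the class of $\det(a,b)$. Consider the following $\SL_2(A)$-invariant map on $\tilde C_2(A)$:
$$\mu(a,b,c)=\langle a,b\rangle\wedge\langle b,c\rangle+\langle b,c\rangle\wedge\langle c,a\rangle+\langle c,a\rangle\wedge\langle a,b\rangle.$$
For a quadruple $(a_0,\ldots,a_3)$ with cross-ratio $z$, set
$$E_1=\langle a_0,a_1\rangle+\langle a_2,a_3\rangle,\quad E_2=\langle a_0,a_2\rangle+\langle a_1,a_3\rangle,\quad E_3=\langle a_0,a_3\rangle+\langle a_1,a_2\rangle.$$
The classes of $z$ and $1-z$ are $E_2-E_3$ and $E_1-E_3$. Expanding gives
$$\mu\partial(a_0,\ldots,a_3)=E_1\wedge E_2+E_2\wedge E_3+E_3\wedge E_1=-\delta[z].$$

Write $X$ as the union of a copy $X_0$ of itself and a collar. Give $\partial X_0$ the cell structure of a square with opposite sides glued. Lift it to a square $T$ in the plane stabilized by $P$, so that
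$$\partial T=\pm\big((u-1)c_\lambda-(\lambda-1)c_u\big),$$
where the edge $c_h$ joins a vertex $o$ to $ho$. Choose an equivariant, augmentation preserving chain map $\psi:C_*(\tilde X_0)\to\tilde C_*(A)$ which on this plane involves only vectors transverse to $e$. This is possible because such tuples form a $P$-invariant resolution of $\Z$. We obtain a map $\varphi$ by projectivizing $\psi$ and coning the collar to the fixed points. Thus $\beta(\rho)$ is represented by $\psi(X_0)-(e,\psi T)$. As $\partial(e,\psi T)=\psi T-(e,\psi\partial T)$, we get
$$\delta\beta(\rho)=-\mu(e,\psi\partial T).$$
For $g\in P$, let $\chi(g)$ be the class of its eigenvalue on $e$. Then
$$\mu(e,ga,gb)-\mu(e,a,b)=\chi(g)\wedge\big(\langle e,b\rangle-\langle e,a\rangle\big),\qquad\langle e,ga\rangle=\langle e,a\rangle-\chi(g).$$
It follows that $\mu(e,\psi((g-1)c_h))=-\chi(g)\wedge\chi(h)$. The two terms of $\partial T$ therefore add up to $\pm2\,l\wedge m$.
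\end{proof}

\section{From dihedral to parabolic representations}\label{disc}

Consider the matrices
\begin{equation}\label{matrices}
\rho(u)=\begin{pmatrix}m&1\\0&m^{-1}\end{pmatrix},\qquad\rho(v)=\begin{pmatrix}m&0\\y&m^{-1}\end{pmatrix},
\end{equation}
for which $\tr\rho(uv^{-1})=2-y$. We use throughout the notation
$$t=m+m^{-1},\qquad M=m^2,\qquad s=t^2=M+2+M^{-1}.$$
Riley proved in \cite{Riley84} that there is a polynomial $\Phi\in\Z[s,y]$, monic of degree $(p-1)/2$ in $y$, such that in characteristic zero these matrices define a representation of $G$ if and only if $\Phi(s,y)=0$. Moreover, every non-abelian representation into $\SL_2(\C)$ is conjugate to one of them.

Suppose that $m=\sqrt{-1}$ and $y=2-\zeta-\zeta^{-1}$, where $\zeta^p=1$ and $\zeta\ne1$. Omitting $\rho$ from the notation and setting $r=uv^{-1}$, we have
\begin{equation}\label{diedral}
u^2=v^2=-1,\qquad r^p=1,\qquad uru^{-1}=r^{-1},\qquad w=\pm r^{(p-1)/2}.
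\end{equation}
Hence $wuw^{-1}=r^{p-1}u=v$, and we get a representation with finite image. As $w$ has even length, we also have $w^*=w^{-1}$, that is $\lambda=1$.

This gives all $(p-1)/2$ roots of $\Phi(0,y)$. They are distinct modulo 2 because $p$ is odd. By Hensel's lemma,
$$\Phi(s,y)=\prod_{\{\zeta,\zeta^{-1}\}}(y-y_\zeta(s)),\qquad y_\zeta\in W[[s]],\quad y_\zeta(0)=2-\zeta-\zeta^{-1}.$$

Let $\mm=\{z\in\C_2,\ |z|<1\}$ and $\Delta=1+\mm$. This disc contains all roots of unity whose order is a power of 2. The ring $R=W[[m-1]]$ is local with residue field $\overline{\F}_2$, its elements are analytic functions on $\Delta$, and $s$ lies in its maximal ideal.

From now on we fix $\zeta$. Putting $y=y_\zeta(s)$ in \eqref{matrices} defines a representation
$$\rho:G\to\SL_2(R),$$
and we write $\rho_m$ for its specialization at $m\in\Delta$. By the factorization of $\Phi$, every representation of the form \eqref{matrices} over $\C_2$ with $m\in\Delta$ arises in this way from a unique pair $\{\zeta,\zeta^{-1}\}$. In particular, the image of the holonomy under $\iota$ is $\rho_1$ for the root $\zeta$ of the introduction, and $\iota(y)=y_\zeta(4)$.

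The matrix $\rho(\lambda)$ commutes with $\rho(u)$, so it is upper triangular. Let $l\in R^\times$ be its first diagonal entry. We also set $x=1+M$, so that $s=x^2/(x-1)$ and $W[[s]]\subset W[[x]]\subset R$.

\begin{lemma}\label{integralite}
The eigenvalue $l$ belongs to $1+xW[[x]]$. The slope $\sigma=\frac{M}{l}\frac{dl}{dM}$ has an expansion
$$\sigma=\sum_{k\ge0}\sigma_ks^k\quad\textrm{with }\sigma_k\in W.$$
Moreover, $2\sigma_0+1$ is the value of $\tr\rho(\lambda u)/t$ at $m=\sqrt{-1}$.
\end{lemma}
\begin{proof}
The trace of a word in $u,v$ is an integral polynomial in $t$ and $y$, whose parity in $t$ is that of the length of the word. Hence there are $f,g\in W[[s]]$ such that
$$l+l^{-1}=\tr\rho(\lambda)=f,\qquad lm+(lm)^{-1}=\tr\rho(\lambda u)=tg.$$
Solving for $l$ gives
\begin{equation}\label{longitude}
l=\frac{(M+1)g-f}{M-1}.
\end{equation}
So $l$ lies in the fraction field of $W[[x]]$. This ring is integrally closed and $l^2-fl+1=0$, so $l\in W[[x]]$. Since $\lambda=1$ at the dihedral point, we have $f(0)=2$. Equation \eqref{longitude} then gives $l=1+\frac{1-g(0)}{2}x+O(x^2)$. Thus $\sigma\in W[[x]]$, and its value at $x=0$ is $(g(0)-1)/2$.

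The involution $M\mapsto M^{-1}$ of $W[[x]]$ fixes $f$ and $g$. By \eqref{longitude} it maps $l$ to $f-l=l^{-1}$, so it fixes $\sigma$. Finally $W[[x]]=W[[s]]\oplus xW[[s]]$ and $x$ is not fixed, so the fixed ring is $W[[s]]$.
\end{proof}

\section{A series for the volume}\label{serie}

Let $\log$ be the 2-adic logarithm, which vanishes on roots of unity. We use the following properties of Coleman's function $D(z)=\Li_2(z)+\frac12\log z\log(1-z)$ on $\C_2\setminus\{0,1\}$, see \cite{Coleman}.
\begin{enumerate}
\item It satisfies the five-term relation, hence defines a homomorphism $\PB(\C_2)\to\C_2$.
\item If $|a|=|1-a|=1$, it is given by a convergent power series on the disc $a+\mm$.
\item Its differential is $\frac12\big(\log z\,d\log(1-z)-\log(1-z)\,d\log z\big)$.
\end{enumerate}
For $m\in\Delta$ we set $V(m)=D(\beta(\rho_m))$. We also introduce the Laurent polynomials
$$J_k(M)=\sum_{j=1}^k\binom{2k}{k+j}\frac{M^j+M^{-j}-2(-1)^j}{j^2}.$$

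\begin{proposition}\label{formule}
If $m\in\Delta$ is a root of unity, then
$$V(m)=\pm\sum_{k\ge1}\sigma_kJ_k(m^2),$$
where the series converges and the sign does not depend on $m$.
\end{proposition}
\begin{proof}
Write $\beta(\rho)=\sum n_j[z_j]$ with $z_j,1-z_j\in R^\times$. Each $z_j$ maps $\Delta$ into the disc $z_j(1)+\mm$, on which $D$ is analytic. Hence $V=\sum n_jD(z_j)$ is given by a single power series on $\Delta$, and is determined by its differential and one value. By Lemma \ref{torsion}, $V(\sqrt{-1})=0$. By Lemma \ref{delta},
$$\pm dV=\log l\,d\log m-\log m\,d\log l.$$
Set $L=\log M=2\log m$, so that $d\log l=\sigma\,dL$. The last equation becomes
$$d\Big(\pm V-\frac12L\log l\Big)=-\sigma L\,dL.$$

The series $\sum\sigma_ks^k$ converges uniformly on every closed subdisc of $\Delta$. Integration is continuous from the analytic functions on a closed disc to those on a smaller one, so we may integrate term by term. As $s^k=\sum_{j=-k}^k\binom{2k}{k+j}M^j$, the primitive of $s^kL\,dL$ which vanishes at $M=-1$ is
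$$\binom{2k}{k}\frac{L^2}{2}+\sum_{j\ne0}\binom{2k}{k+j}\Big(\frac{M^jL}{j}-\frac{M^j-(-1)^j}{j^2}\Big).$$
At a root of unity we have $L=0$. There this primitive equals $-J_k(M)$ and the term $L\log l$ vanishes, which proves the formula.
\end{proof}

\section{The slope modulo 2}\label{pente}

\begin{lemma}\label{sigma0}
We have $\sigma_0=\sum_{j=1}^{p-1}\epsilon_j\zeta^j$.
\end{lemma}
\begin{proof}
Write $u^{\pm1}=\pm u_0+t/2$ and $v^{\pm1}=\pm v_0+t/2$ with $u_0,v_0$ traceless, and expand $\tr(\lambda u)$ in powers of $t/2$. The term with no factor $t/2$ is the trace of a word of odd length in $u_0,v_0$. It vanishes, since $u_0^2$ and $v_0^2$ are scalar and such a word reduces cyclically to one letter. By Lemma \ref{integralite}, it follows that $2(2\sigma_0+1)$ is the sum of the traces, at the dihedral point, of the words obtained by deleting one letter from $\lambda u=w^*wu$.

We now work at the dihedral point, where $\lambda=1$ and \eqref{diedral} holds. Suppose that we delete a letter $h^\epsilon$, with $h\in\{u,v\}$, which is preceded by the prefix $b$. The resulting word equals
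$$bh^{-\epsilon}b^{-1}\lambda u=\epsilon\,(bhb^{-1})\,u^{-1}.$$
Set $a_j=r^ju$, so that $u=a_0$, $v=a_{-1}$ and $a_ia_ja_i^{-1}=a_{2i-j}$. Conjugation by $w^*=w^{-1}$ maps $a_{j-1}$ to $a_j$. We find the following values.
\begin{enumerate}
\item For the $j$-th letter of $w^*$, $bhb^{-1}=a_{-j}$ and $\epsilon=\epsilon_{p-j}=\epsilon_j$.
\item For the $j$-th letter of $w$, $bhb^{-1}=w^*a_{j-1}(w^*)^{-1}=a_j$ and $\epsilon=\epsilon_j$.
\item For the last letter, $bhb^{-1}=a_0$ and $\epsilon=1$.
\end{enumerate}
As $\tr(a_ju^{-1})=\zeta^j+\zeta^{-j}$, we get
$$2(2\sigma_0+1)=2\sum_{j=1}^{p-1}\epsilon_j(\zeta^j+\zeta^{-j})+2=4\sum_{j=1}^{p-1}\epsilon_j\zeta^j+2.$$
\end{proof}

The coefficient $\sigma_0$ does not occur in Proposition \ref{formule}. However, it determines the next two coefficients modulo 2.

\begin{proposition}\label{congruence}
Let $\eta$ be as in Theorem \ref{principal}. Then
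$$\sigma_1\equiv\frac1{\zeta+\zeta^{-1}}+\frac1{\eta+\eta^{-1}}\quad\textrm{and}\quad\sigma_2\equiv\sigma_1^2\mod2.$$
In particular, $\sigma_1$ and $\sigma_2$ are units if $\zeta^{q-1}\ne1$ and $\zeta^{q+1}\ne1$.
\end{proposition}
\begin{proof}
We compute with formal series in $x$. We have $L=\log(1-x)$ and $s=2-e^L-e^{-L}=-L^2+O(x^4)$. Integrating $d\log l=\sigma\,dL$ gives $\log l=\sigma_0L-\sigma_1L^3/3+O(x^5)$, that is
$$l=(1-x)^{\sigma_0}\Big(1+\frac{\sigma_1}{3}x^3+\frac{\sigma_1}{2}x^4+O(x^5)\Big).$$
The coefficient of $x^4$ is $\binom{\sigma_0}{4}-\frac{\sigma_0\sigma_1}{3}+\frac{\sigma_1}{2}$, and it belongs to $W$ by Lemma \ref{integralite}. Hence $\sigma_1+2\binom{\sigma_0}{4}\in2W$.

By Lemma \ref{sigma0}, we have $\sigma_0=2\gamma-1$ with $\gamma=\sum_{j=1}^{p-1}\frac{\epsilon_j-1}{2}\zeta^j\in W$. Therefore
$$\sigma_1\equiv2\binom{\sigma_0}{4}=\frac{(2\gamma-1)(2\gamma-3)(\gamma-1)(\gamma-2)}{3}\equiv\gamma^2+\gamma\mod2.$$
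Let $k_j$ be the remainder of $jq$ modulo $p$. Since $p$ and $q$ are odd, we have $\frac{\epsilon_j-1}{2}\equiv\lfloor jq/p\rfloor\equiv j+k_j$ modulo 2. Moreover $\zeta^j=\eta^{k_j}$. Using the identity $\sum_{j=1}^{p-1}j\zeta^j=p/(\zeta-1)$ for both $\zeta$ and $\eta$, we obtain
$$\gamma\equiv\sum_{j=1}^{p-1}j\zeta^j+\sum_{k=1}^{p-1}k\eta^k\equiv\frac1{1+\zeta}+\frac1{1+\eta}\mod2.$$
In characteristic 2, the map $\gamma\mapsto\gamma^2+\gamma$ is additive and sends $1/(1+\zeta)$ to $1/(\zeta+\zeta^{-1})$. This proves the first congruence.

For the second, consider the derivation $\theta=M\frac{d}{dM}$ of $\overline{\F}_2[[x]]$. It satisfies $\theta^2=\theta$ and $\theta s=s$. From $\theta l=\sigma l$ we deduce $\theta\sigma=\sigma+\sigma^2$. The coefficient of $s^2$ in this equation reads $0=\sigma_2+\sigma_1^2$.

Finally, $\zeta+\zeta^{-1}\equiv\eta+\eta^{-1}$ modulo 2 if and only if $\eta=\zeta^{\pm1}$, that is $\zeta^q=\zeta^{\pm1}$.
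\end{proof}

\section{Non-vanishing}

Evaluating $s^k=\sum_j\binom{2k}{k+j}M^j$ at $M=\pm1$ and $M=\pm\sqrt{-1}$ gives, for $k\ge1$,
\begin{equation}\label{binome}
\sum_{\substack{j>0\\ j\textrm{ odd}}}\binom{2k}{k+j}=4^{k-1},\qquad\sum_{\substack{j>0\\ j\equiv2\bmod4}}\binom{2k}{k+j}=2^{2k-3}-2^{k-2}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{principal}]
The volume in question is $V(1)$. Odd squares are congruent to $1$ modulo $8$, so \eqref{binome} gives
$$J_k(1)=4\sum_{\substack{j>0\\ j\textrm{ odd}}}\binom{2k}{k+j}\frac1{j^2}\equiv4^k\mod32.$$
By Proposition \ref{formule}, $V(1)$ lies in $W$ and
\begin{equation}\label{trentedeux}
V(1)\equiv\pm(4\sigma_1+16\sigma_2)\mod32.
\end{equation}
We conclude with Proposition \ref{congruence}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{nonnul}]
Call $\zeta$ \emph{exceptional} if $\zeta^{q-1}=1$ or $\zeta^{q+1}=1$. An exceptional root satisfies $\zeta^d=1$, so there is none if $d=1$. If $p$ is prime, then $d=1$ because $1<q<p-1$. This proves the first point.

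Suppose that all 2-adic volumes of $K(p,q)$ vanish. Each conjugate of $y$ in $\C_2$ is then equal to $y_\zeta(4)$ for an exceptional $\zeta$, so $y$ has degree at most $(d-1)/2$. On the other hand, every complex root of $\Phi(4,\cdot)$ has modulus less than $4$. Indeed, for $m=1$ and $|y|\ge4$ the matrices \eqref{matrices} generate a free group of rank two by the ping-pong lemma, and cannot satisfy $wu=vw$. There are only finitely many algebraic integers of bounded degree whose conjugates are all bounded. As $y$ determines the knot complement, there are only finitely many such knots with $d\le B$.

If $d>B^2$, then some integer $c>B$ divides both $p$ and one of $q\pm1$. The number of such pairs with $p\le N$ is at most $\sum_{c>B}2(N/c)^2\le2N^2/B$. The number of all pairs with $p\le N$ grows like a positive multiple of $N^2$. Letting $N$ and then $B$ go to infinity proves the second point.

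For the third point, take $p\ge5$ prime and $q=p-2$. Then $\zeta=\eta^{-2}$, and $\frac14\Vol_\iota$ reduces modulo 2 to $a+a^2$, where $a=(\eta+\eta^{-1})^{-1}$. As $\eta$ has order $p$, these reductions take infinitely many values in $\overline{\F}_2$. So infinitely many of them are linearly independent over $\F_2$, and the corresponding volumes are linearly independent over $\Q_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ramifie}]
Set $N=2^n$ and let $Y$ be the branched cover. The holonomy of the quotient orbifold lifts to a representation of $G$ into $\SL_2(\C)$, because $H^2(G,\Z/2)=0$. Up to conjugation it has the form \eqref{matrices}, where $M=m^2$ is a primitive $N$-th root of unity. Its image under $\iota$ is therefore $\rho_m$ for some $\zeta$. By Lemma \ref{torsion} and Proposition \ref{formule},
$$\Vol_\iota(Y)=\pm N\,S(M),\quad\textrm{where }S(M)=\sum_{k\ge1}\sigma_kJ_k(M).$$
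By hypothesis $\zeta$ is not exceptional, so $\sigma_1$ and $\sigma_2$ are units.

Suppose first that $N=4$. The quotient $(M^j+M^{-j}-2(-1)^j)/j^2$ equals $2/j^2$ if $j$ is odd, $-4/j^2$ if $j\equiv2$ modulo $4$, and $0$ otherwise. By \eqref{binome}, $J_k(M)$ is a 2-adic integer which is odd only for $k=2$. Hence $S(M)\equiv\sigma_2$ modulo 2, and $S(M)\ne0$.

Suppose now that $N\ge8$. For odd $j$, the polynomial $M^j+M^{-j}$ is divisible by $M+M^{-1}$ in $\Z[M^{\pm1}]$. Hence
$$J_k(M)-J_k(-M)=2(M+M^{-1})Q_k(M)\quad\textrm{with }Q_k\in\Z_2[M^{\pm1}].$$
Since $M\in1+\mm$, we have $Q_k(M)\equiv Q_k(1)=J_k(1)/4\equiv4^{k-1}$ modulo $\mm$. Therefore
$$\frac{S(M)-S(-M)}{2(M+M^{-1})}\equiv\sigma_1\mod\mm,$$
and $S(M)\ne S(-M)$. The $N$-th cyclotomic polynomial is irreducible over the unramified field $W[1/2]$, so a continuous automorphism of $W[1/2](M)$ over this field maps $M$ to $-M$. It maps $S(M)$ to $S(-M)$. These two numbers are distinct and conjugate, so neither is zero.
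\end{proof}

\begin{remark}
For the figure-eight knot $K(5,3)$ one has $l+l^{-1}=s^2-5s+2$, which gives
$$\sigma=\frac{5-2s}{\sqrt{(1-s)(5-s)}}=\sqrt5\,\Big(1+\frac s5+\frac{s^2}5+\cdots\Big).$$
The constant term is the Gauss sum $\zeta-\zeta^2-\zeta^3+\zeta^4$, in accordance with Lemma \ref{sigma0}. By \eqref{trentedeux}, the 2-adic volume is $\pm4\sqrt5$ modulo $32$.
\end{remark}

\section{The exceptional roots}\label{reste}

The proof of Theorem \ref{principal} applies to every non-abelian parabolic representation of $G$, whether or not it is Galois conjugate to the holonomy. In this generality some condition on $\zeta$ is necessary. Indeed, if the family $\rho$ factors through the group of a torus knot, preserving the peripheral subgroup, then $\sigma$ is constant and Proposition \ref{formule} gives $V(1)=0$.

It also happens that all conjugates of the holonomy are exceptional. The knot $K(15,11)$, which is $7_4$ in the tables, has a cubic trace field. The four pairs $\{\zeta,\zeta^{-1}\}$ of order $15$ form a single Frobenius orbit, so the three conjugates of $y$ correspond to the roots of order $3$ and $5$. For such a knot, Theorem \ref{principal} only shows that the 2-adic volumes are divisible by $8$. Proposition \ref{formule} still computes them to any precision, but we have no argument proving their non-vanishing for all these knots at once.

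\end{document}
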